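\documentclass{amsart}

\usepackage{amssymb,mathrsfs,enumitem,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{hypC}{Hypothesis (C)}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{notation}{Notation}
\numberwithin{equation}{section}

\newcommand{\M}{\overline{M}}
\newcommand{\g}{\bar g}
\newcommand{\bnabla}{\overline{\nabla}}
\newcommand{\Ric}{\overline{\operatorname{Ric}}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Y}{\mathscr{Y}_\tau(\Sigma)}
\newcommand{\Sp}{\mathscr{S}}
\newcommand{\cM}{\mathscr{M}}
\newcommand{\cont}{\mathscr{H}^1_\infty}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\Si}{\mathring{\Sigma}}
\newcommand{\DS}{\overline{D(\Sigma)}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\lip}{\operatorname{Lip}}
\newcommand{\diver}{\operatorname{div}}
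\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diam}{\operatorname{diam}}

\begin{document}

\title[Mean curvature as a measure: a short proof]{Achronal surfaces whose mean curvature is a measure: a short proof in 3D spacetimes}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Maniscalco and Mari solved the Dirichlet problem for achronal surfaces in a globally hyperbolic $3$-dimensional spacetime when the prescribed mean curvature is a measure, locally square integrable off a compact set of zero length. We give a short proof of their theorem in full generality. The integral of the tilt over any set is bounded by the one-dimensional Hausdorff content of that set, and the set where the tilt is large has small content. Solvability, the absence of light segments and, with a maximum principle, interior regularity follow directly from these two facts. No Lorentzian existence or regularity theorem is assumed.
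\end{abstract}

\keywords{Prescribed mean curvature, tilt function, light segment, Hausdorff content}

\maketitle

\tableofcontents

\section{Introduction}

This paper concerns spacelike surfaces with given boundary in a globally hyperbolic spacetime $(\M,\g)$ of dimension $2+1$, whose mean curvature is prescribed to be a measure. The Dirichlet problem was solved by Bartnik \& Simon \cite{BS} for bounded sources in Minkowski space, and by Gerhardt \cite{G} and Bartnik \cite{B84,B88} for regular sources in curved spacetimes. Measures arise as charge distributions in Born--Infeld electrostatics. When they are approximated by smooth sources, the solutions may converge to a surface containing light segments, and the equation may be lost in the limit.

In Minkowski space, point charges were treated by Klyachin \& Miklyukov \cite{KM}, and measures that are locally $L^2$ off a set of zero length by Byeon, Ikoma, Malchiodi \& Mari \cite{BIMM}. Maniscalco \& Mari \cite{MM} extended the two-dimensional result of \cite{BIMM} to curved spacetimes and non-variational prescriptions. Since then, De Filippis \& Mingione \cite{DM} have found the sharp integrability of the source that excludes light segments, together with capacitary bounds on the set where the graph is null, and Maniscalco \cite{Ma} has studied capillary boundary conditions. These two papers deal with minimizers in flat space and do not cover the theorem of \cite{MM}. Our purpose is to give a simpler proof of that theorem.

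We first describe the setting. A splitting time function $\tau$ (see \cite{BeS}) gives
\[
\M=\R\times S,\qquad \g=\bar\alpha^2(-dt^2+\sigma_t),\qquad T\doteq\bar\alpha^{-1}\partial_t,
\]
where $t=\tau$, the $\sigma_t$ are Riemannian metrics on $S$ and the slices are Cauchy surfaces. Let $\Sigma\subset\M$ be a smooth, compact, connected, achronal spacelike surface with boundary, and let $D(\Sigma)=D^+(\Sigma)\cup D^-(\Sigma)$ be its Cauchy development.

\begin{hypC}
$\DS$ is compact.
\end{hypC}

The surface is the graph of a smooth function $\varphi$ over a compact domain of $S$, which we also call $\Sigma$; its interior is $\Si$. For $u\in\lip(\Sigma)$, let $\alpha_u$ and $\sigma_u$ be $\bar\alpha$ and $\sigma_t$ evaluated at $t=u(x)$, and let $D$ denote the gradient and the connection of $\sigma_u$. Set
\[
\Y\doteq\big\{u\in\lip(\Sigma)\ :\ |Du|_{\sigma_u}\le1\text{ a.e.},\ \ u=\varphi\text{ on }\partial\Sigma\big\}.
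\]
We call $u$ \emph{spacelike} if it is $C^1$ and $|Du|_{\sigma_u}<1$. The \emph{tilt function} and the future unit normal of the graph $M$ of $u$ are
\[
w_u=(1-|Du|_{\sigma_u}^2)^{-1/2},\qquad N_u=w_u\alpha_u^{-1}(\partial_t+Du).
\]
The subscript $u$ will usually be dropped. Distances, function spaces and the measure $dV$ on $\Sigma$ refer to $\sigma_\varphi$.

The data are a continuous vector field $X$ on $\DS$ and a continuous map
\[
\rho:(\Y,\|\cdot\|_{C(\Sigma)})\to\cM(\Sigma),
\]
where $\cM(\Sigma)=C(\Sigma)^*$ has the weak$^*$ topology. A function $u\in\Y$ is a \emph{weak solution} to
\begin{equation}\label{PMC}\tag{PMC}
H_u\,dV_{\sigma_u}=\rho(u)+\g(X,N_u)\,dV_{\sigma_u}\quad\text{in }\Si,\qquad u=\varphi\quad\text{on }\partial\Sigma
\end{equation}
if $w\in L^1_\loc(\Si)$ and, for all $\eta\in C^1_c(\Si)$,
\begin{equation}\label{weak}
\int_\Sigma\Big[\eta\frac{\alpha^2}{w}\diver_MT-\alpha w\,\sigma(Du,D\eta)-\eta\alpha^2\g(X,N)\Big]dV_\sigma=\int_\Sigma\eta\alpha^2\,d\rho(u).
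\end{equation}
Here $\diver_MT$ is the trace of $\bnabla T$ on $TM$. Finally, with norms taken in $\sigma_u$, put
\[
\Q[u]\doteq w|D^2u|^2+w^3|D^2u(Du,\cdot)|^2+w^5|D^2u(Du,Du)|^2.
\]

\begin{theorem}[\cite{MM}]\label{main}
Assume {\rm (C)}. Let $E\subset\Si$ be compact with $\mathscr H^1(E)=0$, and suppose that $v\mapsto\rho(v)\llcorner\Sigma'$ is valued and bounded in $L^2(\Sigma')$ for each $\Sigma'\Subset\Si\setminus E$. Then \eqref{PMC} has a weak solution $u\in\Y\cap W^{2,2}_\loc(\Si\setminus E)$ such that:
\begin{enumerate}[label={\rm(\roman*)}]
\item its graph contains no light segment, and indeed no nonconstant causal curve;
\item $w_u\in L^1(\Sigma)$ and, for each $\Sigma'\Subset\Si\setminus E$,
\[
w_u\ln w_u,\ \ \Q[u],\ \ |D\ln w_u|\ \in L^1(\Sigma'),\qquad w_u^{-1/2}\in W^{1,2}(\Sigma');
\]
\item if $\Sigma'\Subset\Si\setminus E$ is a domain such that $X$ is $C^1$ on $\DS\cap(\R\times\Sigma')$ and $\rho\llcorner\Sigma'$ is valued and bounded in $C^1(\overline{\Sigma'})$, then $u$ is spacelike in $\Sigma'$ and $u\in C^{2,\gamma}_\loc(\Sigma')$ for all $\gamma\in(0,1)$. If moreover $\rho$ and $X$ are smooth there, so is $u$.
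\end{enumerate}
\end{theorem}

\begin{remark}
As in \cite[Section 4]{MM}, the $W^{2,2}_\loc$ regularity is an interior statement. A vector field is $C^k$ on a subset of $\M$ if it is locally the restriction of a $C^k$ field. Measures are identified with their densities. The bounds on $\rho(v)$ will only be used for spacelike $v$, and these are bounded in $C^1(\Sigma)$ by Lemma \ref{height}. So it does not matter whether densities are taken with respect to $dV$ or to $dV_{\sigma_v}$.
\end{remark}

Our proof is organized around the Hausdorff content
\[
\cont(G)\doteq\inf\Big\{\sum_i\diam G_i\ :\ G\subseteq\bigcup_iG_i\Big\}.
\]
Two test functions give $\int_Gw\,dV\le C\cont(G)$ for every Borel set $G\subseteq\Sigma$. This replaces both the energy estimate and the monotonicity formula of \cite{MM}. The coarea formula then shows that $\{w>k\}$ has small content when $k$ is large. This replaces the two applications of a trace inequality, the removable singularity theorem, and the appeal to the interior regularity theory of \cite{B88}. All the curvature information comes from one inequality for the Laplacian of the logarithm of the tilt, whose proof needs no refined Kato inequality. It also yields the gradient estimate that \cite{MM} imports from \cite{B84}.

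Several ingredients are borrowed. The approximation scheme, and the idea of combining linear growth of the energy with a $W^{1,1}$ bound for $\ln w$ obtained from the Jacobi equation, are due to \cite{BIMM,MM}. The use of a time function adapted to $\Sigma$, Proposition \ref{gradient} and the fixed point scheme are Bartnik's \cite{B84}; we include their proofs. Exponential test functions are classical and also appear in \cite{MM}, and truncations are the standard tool for measure data \cite{BG}. Lemma \ref{boxing} is the elementary planar case of Gustin's boxing inequality \cite{Gu}, which also underlies trace inequalities \cite{MZ}. The choice of a good circle in the last step imitates the Courant--Lebesgue lemma.

\section{Preliminaries}

\subsection*{Spacelike graphs}
Let $u$ be spacelike and $C^2$. The induced metric $g=\alpha^2(\sigma-du^2)$ satisfies
\begin{equation}\label{metric}
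g^{-1}=\alpha^{-2}(\sigma^{-1}+w^2Du\otimes Du),\qquad w\,dV_g=\alpha^2dV_\sigma .
\end{equation}
We write $\langle\,,\rangle$, $\nabla$, $\Delta$ for its inner product, connection and Laplacian. The shape operator $A=\bnabla N$ is identified with the second fundamental form, and $H=\tr A$. Unless indicated otherwise, expressions containing $D$ are measured with $\sigma$, and all others with $g$. For a smooth function $\Psi$ on $\M$,
\begin{equation}\label{hess}
\nabla^2(\Psi|_M)=(N\Psi)A+\bnabla^2\Psi|_{TM}.
\end{equation}
From $T=wN-\alpha\nabla u$ we get $\diver_MT=wH-\diver_g(\alpha\nabla u)$. Integrating against $\eta\,dV_g$ and using \eqref{metric}, we see that for such $u$ the identity \eqref{weak} is equivalent to the equation in \eqref{PMC}.

In the Riemannian metric $\g+2T_\flat\otimes T_\flat$, the normal $N$ and all $g$-unit tangent vectors have length at most $\sqrt2\,w$. Hence \emph{a bounded ambient covariant $k$-tensor $\omega$, evaluated on such vectors, is $O(w^k)$}. This rule accounts for all the error terms below. If $\bnabla\omega$ is bounded too, it gives
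\begin{equation}\label{rule}
\big|\nabla\big(\omega(N,\dots,N)\big)\big|=O\big(w^k(w+|A|)\big).
\end{equation}

\subsection*{Elliptic theory}
Besides linear Schauder theory \cite[Chapter 6]{GT}, we use two classical facts.
\begin{enumerate}[label=(F\arabic*)]
\item\label{F1} (\cite[Theorems 13.6 and 13.7]{GT}) Let $z\in C^2$ satisfy $|a^{kl}(x,z,dz)z_{kl}|\le b_0$. Suppose that $(x,z,dz)$ stays in a compact set near which $(a^{kl})$ is smooth and positive definite. Then $z$ satisfies interior $C^{1,\beta}$ bounds, with $\beta\in(0,1)$ and the constants depending only on these data. The bounds are global if $z\in C^2(\Sigma)$ vanishes on $\partial\Sigma$.
\item\label{F2} (\cite{LS}) Let $\mathcal U$ be a bounded open neighbourhood of $0$ in a Banach space $\mathcal B$, and let $P:\overline{\mathcal U}\to\mathcal B$ be continuous with precompact image. If $z\ne sP(z)$ for all $z\in\partial\mathcal U$ and $s\in[0,1]$, then $P$ has a fixed point.
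\end{enumerate}

\section{The role of hypothesis (C), and approximation}

\subsection{Height bound and an adapted time function}
Let $\Sp$ be the set of spacelike elements of $\Y$.

\begin{lemma}\label{height}
The graph of each $v\in\Sp$ lies in $D(\Sigma)$. Consequently $\Sp$ is bounded in $C^1(\Sigma)$, its closure $\overline\Sp$ in $C(\Sigma)$ is a compact subset of $\Y$, and $\rho$ is bounded in total variation on $\overline\Sp$.
\end{lemma}

\begin{proof}
Suppose $v(x)>\varphi(x)$; the opposite case is symmetric. A past-inextendible causal curve from $(v(x),x)$ has the form $(t,c(t))$, $-\infty<t\le v(x)$. While $c$ stays in $\Sigma$, the function $t-v(c(t))$ has positive derivative at each of its zeros, so it is negative for $t<v(x)$. Until the curve meets the graph of $\varphi$ we thus have $\varphi(c(t))<t\le v(c(t))$. This prevents $c$ from reaching $\partial\Sigma$ and bounds $t$ from below. So the curve does meet that graph, and $(v(x),x)\in D^+(\Sigma)$.

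The $C^1$ bound and compactness follow from (C) and the Arzel\`a--Ascoli theorem. If $v_j\in\Sp$ and $v_j\to v$ uniformly, then $|dv_j|_{\sigma_v}\le1+o(1)$, so $v\in\Y$. Finally, $\rho(\overline\Sp)$ is weak$^*$ compact, hence bounded.
\end{proof}

Fix a compact interval $I$ whose interior contains $\tau(\DS)$.

\begin{lemma}\label{time}
There is $\Theta\in C^\infty(I\times\Sigma)$ that vanishes on the graph of $\varphi$ and satisfies
\begin{equation}\label{temporal}
|d_x\Theta|_{\sigma_t}<\partial_t\Theta .
\end{equation}
\end{lemma}

\begin{proof}
Choose $\lambda>0$ with $-2\lambda\sigma_t\le\partial_t\sigma_t\le2\lambda\sigma_t$ on $I\times\Sigma$, so that $|d\varphi|_{\sigma_t}<e^{\lambda|t-\varphi|}$. Let $\Theta_\pm=e^{\pm\lambda t}-e^{\pm\lambda\varphi}$. Since
\[
\pm d\Theta_\pm=\lambda e^{\pm\lambda t}\big(dt-e^{\mp\lambda(t-\varphi)}d\varphi\big),
\]
the function $\pm\Theta_\pm$ satisfies \eqref{temporal} on $\{\Theta_\pm\ge0\}=\{\pm(t-\varphi)\ge0\}$. By compactness it does so on $\{\Theta_\pm\ge-\delta\}$ for some $\delta>0$. Take $\chi\in C^\infty(\R)$ with $\chi'=0$ on $(-\infty,-\delta]$ and $\chi'>0$ elsewhere. As \eqref{temporal} defines a convex cone of covectors, $\Theta=\chi(\Theta_+)-\chi(\Theta_-)$ has the required properties.
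\end{proof}

\begin{notation}
Positive constants $c,C$ and the symbol $O(\cdot)$ depend only on $\g,\tau,\Sigma,\Theta$. Further dependence is shown by subscripts. By Lemma \ref{height} and \eqref{metric}, the measures $dV$, $dV_\sigma$, $w\,dV_g$ are uniformly comparable for $u\in\Sp$, and $|\nabla\eta|\le Cw|D\eta|$ for every function $\eta$.
\end{notation}

\subsection{Smoothing the data}\label{smoothing}
Split $\rho(v)$ by a fixed finite partition of unity subordinate to charts of $S$, mollify each piece in its chart at a scale $\epsilon_j\to0$, and add up. Write the result on $\Sigma$ as $r_j[v]\,dV=f_j[v]\,dV_{\sigma_v}$. Thus $f_j[v]$ is $r_j[v]$ times a fixed smooth positive function of $(v(x),x)$. Lemma \ref{height} and the usual properties of mollifiers give the following.
\begin{enumerate}[label=(A\arabic*)]
\item\label{A1} For fixed $j$, the map $r_j:\overline\Sp\to C^k(\Sigma)$ is bounded and continuous for every $k$.
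\item\label{A2} The $f_j[v]$ are bounded in $L^1(\Sigma)$, uniformly in $j$ and $v\in\Sp$. An $L^2$ or $C^1$ bound for $\rho$ on an open set $\Sigma'\subseteq\Si$ gives a uniform bound of the same kind for $f_j[v]$ on each compact subset of $\Sigma'$, for $j$ large.
\item\label{A3} If $v_j\in\Sp$, $v_j\to v$ and $\psi_j\to\psi$ in $C(\Sigma)$, and the $\psi_j$ are supported in a fixed compact subset of $\Si$, then $\int\psi_jf_j[v_j]\,dV_{\sigma_{v_j}}\to\int\psi\,d\rho(v)$.
\end{enumerate}
For \ref{A3}, move the mollifier onto $\psi_j$ and use $\rho(v_j)\overset{*}{\rightharpoonup}\rho(v)$.

Let $Z$ be the largest relatively open subset of $\DS$ on which $X$ is $C^1$.
\begin{enumerate}[label=(A\arabic*),start=4]
\item\label{A4} There are smooth fields $X_j\to X$ uniformly on $\DS$, with $\bnabla X_j$ uniformly bounded on each compact subset of $Z$.
\end{enumerate}
Indeed, partitions of unity extend $X|_Z$ to a $C^1$ field $X'$ on an open set $W$ with $W\cap\DS=Z$, and $X$ to a continuous field $X''$ on $\M$. Take $\chi_j\in C_c^\infty(W)$ equal to $1$ on open sets exhausting $W$, and mollify $\chi_jX'+(1-\chi_j)X''$ at a small enough scale.

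\section{Plan of the proof of Theorem \ref{main}}

In \textbf{Step 1} we solve the problem with the smoothed data, obtaining $u_j\in\Sp$ with tilt $w_j$. In \textbf{Steps 2} and \textbf{3} we extract a limit $u$ satisfying (ii), and show that
\begin{align}
&\int_Gw_j\,dV\le C_{\rho,X}\,\cont(G)&&\text{for all Borel }G\subseteq\Sigma,\label{I}\\
&\lim_{k\to\infty}\ \sup_j\ \cont\big(K\cap\{w_j>k\}\big)=0&&\text{for all compact }K\subset\Si.\label{II}
\end{align}
Together these make $\{w_j\}$ locally uniformly integrable, so $u$ is a weak solution. The rest uses the fact that an $L$-Lipschitz real function maps $G$ onto a set of outer measure at most $L\cont(G)$. In \textbf{Step 4} we apply this to $u$: on half of any light segment $w_j$ would be bounded, which is impossible. In \textbf{Step 5} we apply it to the distance from a point: $w_j$ is bounded on some circle, and hence inside it by a maximum principle.

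\section{Main estimates}

In this section $u\in\Sp\cap C^\infty(\Sigma)$. We measure height and tilt with $\Theta$, setting
\[
z\doteq\Theta(u,\cdot),\qquad\nu\doteq N\Theta,\qquad\xi\doteq\nabla z/\nu,\qquad\Theta''\doteq\bnabla^2\Theta .
\]
Then $z=0$ on $\partial\Sigma$ and $|z|+|Dz|\le C$. From \eqref{temporal} and $\bnabla\Theta=\nabla z-\nu N$,
\begin{equation}\label{comparable}
cw\le\nu\le Cw,\qquad\nu^2-C\le|\nabla z|^2\le\nu^2,\qquad|\xi|\le1 .
\end{equation}
By \eqref{hess} and the definition of $\nu$,
\begin{equation}\label{exact}
\nabla^2z=\nu A+\Theta''|_{TM},\qquad d\nu=\langle A\nabla z,\cdot\rangle+\Theta''(N,\cdot).
\end{equation}
In particular,
\begin{equation}\label{rough}
\Delta z=\nu H+O(w^2),\qquad\nabla\ln\nu=A\xi+O(w).
\end{equation}

\subsection{Energy bound}

\begin{prop}\label{energy}
If $|H|\le|f|+\Lambda w$ and $\|f\|_{L^1(\Sigma)}\le\Lambda$, then
\[
\int_Gw\,dV\le C_\Lambda\,\cont(G)\qquad\text{for every Borel set }G\subseteq\Sigma.
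\]
\end{prop}

\begin{proof}
By \eqref{comparable} and \eqref{rough}, there is $\lambda=\lambda(\Lambda)>1$ such that
\[
|\Delta z|\le(\lambda-1)\big(|\nabla z|^2+1+w|f|\big).
\]
Since $\sinh(\lambda z)$ vanishes on $\partial\Sigma$,
\begin{align*}
\lambda\int_\Sigma\cosh(\lambda z)|\nabla z|^2dV_g&=-\int_\Sigma\sinh(\lambda z)\Delta z\,dV_g\\
&\le(\lambda-1)\int_\Sigma\cosh(\lambda z)\big(|\nabla z|^2+1+w|f|\big)dV_g .
\end{align*}
Hence $\int|\nabla z|^2dV_g\le C_\Lambda$, and therefore $\int|\Delta z|\,dV_g\le C_\Lambda$.

Now $z(G)$ lies in an interval $J$ of length $|J|\le C\diam G$. With $\theta(s)=\int_0^s\mathbf 1_J$,
\[
\int_G|\nabla z|^2dV_g\le\int_\Sigma\langle\nabla\theta(z),\nabla z\rangle\,dV_g=-\int_\Sigma\theta(z)\Delta z\,dV_g\le C_\Lambda|J|.
\]
Since $w\,dV\le C(|\nabla z|^2dV_g+dV)$ and the area of $G$ is at most $C\diam G$, we obtain $\int_Gw\,dV\le C_\Lambda\diam G$. Apply this to the closures of the sets of a covering and sum.
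\end{proof}

\subsection{Second fundamental form and gradient estimates}

\begin{lemma}\label{jacobi}
$\displaystyle\Delta\ln\nu\ge\tfrac14|A|^2+\langle\nabla H,\xi\rangle-C(H^2+w^2)$.
\end{lemma}

\begin{proof}
Take the divergence of the second identity in \eqref{exact}. Use the first one and the Codazzi equation $\diver A=dH+\Ric(N,\cdot)$. In an orthonormal frame $\{e_i\}$,
\begin{align*}
\Delta\nu={}&\nu|A|^2+\langle\nabla H,\nabla z\rangle\\
&+\Ric(N,\nabla z)+H\Theta''(N,N)+\sum_i\big[2\Theta''(Ae_i,e_i)+(\bnabla_{e_i}\Theta'')(N,e_i)\big].
\end{align*}
The second line is $O(w^3+w^2|A|)$. By \eqref{rough},
\[
\Delta\ln\nu=|A|^2-|A\xi|^2+\langle\nabla H,\xi\rangle+O(w^2+w|A|).
\]
Let $\kappa_1,\kappa_2$ be the principal curvatures, with $|\kappa_1|\ge|\kappa_2|$. Since $|\xi|\le1$ and $\kappa_1^2\le2H^2+2\kappa_2^2$,
\[
|A|^2-|A\xi|^2\ge\kappa_2^2\ge\tfrac13|A|^2-\tfrac23H^2.
\]
Young's inequality absorbs the term $O(w|A|)$.
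\end{proof}

We use this inequality twice, first in integrated form and then pointwise.

\begin{prop}\label{second}
If $|H|\le|f|+\Lambda w$, then for all $\eta\in C^1_c(\Si)$
\[
\int_\Sigma\eta^2\Q[u]\,dV\le C_\Lambda\int_\Sigma\big[\eta^2f^2+(\eta^2+|D\eta|^2)w\big]dV .
\]
\end{prop}

\begin{proof}
Multiply Lemma \ref{jacobi} by $\eta^2$ and integrate by parts:
\[
\frac14\int_\Sigma\eta^2|A|^2dV_g\le\int_\Sigma\big[-2\eta\langle\nabla\eta,\nabla\ln\nu\rangle+H\diver_g(\eta^2\xi)+C\eta^2(H^2+w^2)\big]dV_g .
\]
By \eqref{rough}, both $\nabla\ln\nu$ and $\diver_g\xi=\Delta z/\nu-\langle\xi,\nabla\ln\nu\rangle$ are $O(|A|+w)$. So Young's inequality gives
\begin{equation}\label{intA}
\int_\Sigma\eta^2|A|^2dV_g\le C\int_\Sigma\big[|\nabla\eta|^2+\eta^2(H^2+w^2)\big]dV_g .
\end{equation}

It remains to compare $A$ with $D^2u$. The connection of $\sigma-du^2$ is $D-w^2D^2u\otimes Du$, so the Hessian of $u$ in that metric is $w^2D^2u$. The conformal factor $\alpha^2$ changes it by $O(|\nabla\ln\alpha||\nabla u|)=O(w^2)$. On the other hand, \eqref{hess} with $\Psi=\tau$ gives $\nabla^2u=\alpha^{-1}wA+O(w^2)$. Thus $w|D^2u|_g\le C(|A|+w)$, and by \eqref{metric}
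\[
\Q[u]\,dV\le\alpha^4w|D^2u|_g^2\,dV\le C(|A|^2+w^2)\,dV_g .
\]
Combine this with \eqref{intA}, $|\nabla\eta|\le Cw|D\eta|$ and the bound on $H$.
\end{proof}

\begin{prop}\label{gradient}
Let $\Omega\subseteq\Sigma$ be a compact smooth domain on which
\begin{equation}\label{SC}
|H|\le\Lambda w,\qquad|\nabla H|\le\Lambda w(w+|A|).
\end{equation}
Then $\max_\Omega w\le C_\Lambda\max_{\partial\Omega}w$. If $\Omega=\Sigma$, then $\max_\Sigma w\le C_\Lambda$.
\end{prop}

\begin{proof}
Lemma \ref{jacobi} and \eqref{rough} give $\Delta\ln\nu\ge-C_\Lambda w^2$ and $|\Delta z|\le C_\Lambda w^2$. By \eqref{comparable}, there is a constant $\nu_0$ such that $|\nabla z|\ge cw$ on $\{\nu\ge\nu_0\}$. Let $L=\max|\Theta|$ and
\[
\Phi_\pm=\ln\nu+e^{\lambda(L\pm z)}.
\]
For $\lambda=\lambda(\Lambda)$ large, on $\{\nu\ge\nu_0\}$ we have
\[
\Delta\Phi_\pm\ge\big[\lambda(c^2\lambda-C_\Lambda)-C_\Lambda\big]w^2>0 .
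\]
So $\nu<\nu_0$ at any interior maximum point of $\Phi_\pm$. Since $|\Phi_\pm-\ln\nu|\le e^{2\lambda L}$, the first claim follows.

Let $\Omega=\Sigma$, and let $x_0$ maximize $\nu$, hence both $\Phi_\pm$, on $\partial\Sigma$. By the first claim we may assume $\nu(x_0)\ge\nu_0$. Let $e$ be the unit tangent and $n$ the inner unit conormal of the boundary. At $x_0$ we have $\nabla z=\pm|\nabla z|n$, and we use $\Phi_\pm$ with the same sign. The curve $\partial M$ does not depend on $u$, so $A(e,e)=-\g(\bnabla_ee,N)=O(w)$. Hence $|A(n,n)|=|H-A(e,e)|\le C_\Lambda w$. As $\xi$ is parallel to $n$, \eqref{rough} gives
\[
\partial_n\Phi_\pm(x_0)\ge(c\lambda-C_\Lambda)w>0
\]
for $\lambda$ large. The maximum of this $\Phi_\pm$ is therefore interior, which proves the second claim.
\end{proof}

\subsection{Content of superlevel sets}

\begin{lemma}\label{boxing}
Let $U\subseteq\Si$ be open and $K\subset U$ compact. For every $h\in C^\infty(U)$,
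\[
\int_0^\infty\cont\big(K\cap\{h>s\}\big)\,ds\le C_{K,U}\|h\|_{W^{1,1}(U)} .
\]
\end{lemma}

\begin{proof}
Cover $K$ by finitely many small coordinate discs, and for each of them multiply $h$ by a cut-off equal to $1$ on it. This reduces the claim to $h\in C_c^\infty(\R^2)$. By Sard's theorem, for a.e.\ $s>0$ the set $\{h\ge s\}$ is compact with smooth boundary $\{h=s\}$. The projection of one of its components onto any line is an interval, covered by the projection of the boundary of that component. So the diameter of the component is at most the length of its boundary, and $\cont(\{h\ge s\})\le\mathscr H^1(\{h=s\})$. Integrate in $s$ and use the coarea formula.
\end{proof}

\section{Proof of Theorem \ref{main}}

\subsection*{Step 1: Approximating solutions}
\emph{For each $j$ there is $u_j\in\Sp\cap C^\infty(\Sigma)$ with $H_{u_j}=h_j[u_j]$, where $h_j[v]\doteq f_j[v]+\g(X_j,N_v)$.}

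\begin{proof}
Use $(\Theta,x)$ as coordinates on $I\times\Sigma$, so that the graph of $v\in\Sp$ is described by $z=\Theta(v,\cdot)$. Let $z_{kl}$ be the Hessian of $z$ in $\sigma_\varphi$. Then $A_{kl}$ equals $-\g(\partial_\Theta,N)z_{kl}$ plus a function of $(x,z,dz)$, and $-\g(\partial_\Theta,N)>0$. By \eqref{exact},
\begin{equation}\label{operator}
\nu H+\tr_M\Theta''=\Delta z=a^{kl}(x,z,dz)z_{kl}+b(x,z,dz),
\end{equation}
where $a,b$ are smooth on spacelike $1$-jets and $a$ is positive definite. Constants are harmonic, so $b(x,z,0)=0$. The spacelike values of $dz$ form a convex neighbourhood of $0$, so Taylor's formula gives $b=b^k(x,z,dz)z_k$ with $b^k$ smooth.

For $\beta\in(0,1)$, let $\mathcal B=\{z\in C^{1,\beta}(\Sigma):z|_{\partial\Sigma}=0\}$. The functions $z\in\mathcal B$ that come from some $v\in\Sp$ form an open neighbourhood $\mathcal O$ of $0$. For $z\in\mathcal O$, let $P(z)=y\in C^{2,\beta}(\Sigma)$ be the unique solution to the linear problem
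\[
a^{kl}y_{kl}+b^ky_k=\nu\,h_j[v]+\tr_M\Theta'',\qquad y|_{\partial\Sigma}=0,
\]
whose coefficients and right-hand side are computed on the graph of $v$.

Suppose $z=sP(z)$ with $s\in[0,1]$. Then $z$ is smooth by \ref{A1} and Schauder theory, and \eqref{operator} gives
\[
H_v=s\,h_j[v]-(1-s)\,\nu^{-1}\big(\tr_{\g}\Theta''+\Theta''(N,N)\big).
\]
By \ref{A1} and \eqref{rule}, this satisfies \eqref{SC} on $\Sigma$ with $\Lambda$ independent of $z$, $s$ and $\beta$. Proposition \ref{gradient} bounds $w_v$. Then \ref{F1} provides $\beta_0$ and $R$, again independent of $z,s,\beta$, such that $\max w_v<R$ and $\|z\|_{C^{1,\beta_0}}<R$.

Take $\beta=\beta_0$, and let $\mathcal U\subset\mathcal O$ be the open set defined by these two inequalities. It contains every solution to $z=sP(z)$, including $0$. Lemma \ref{height} and the tilt bound show that $\overline{\mathcal U}\subset\mathcal O$ and that the linear problems are uniformly elliptic on $\overline{\mathcal U}$. By \ref{A1} and the Schauder estimates, $P$ is continuous on $\overline{\mathcal U}$ with image bounded in $C^{2,\beta}$. Now \ref{F2} gives a fixed point, which is the required solution.
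\end{proof}

\subsection*{Step 2: The limit and its integrability}
\emph{Estimate \eqref{I} holds. Along a subsequence, $u_j\to u$ uniformly and $du_j\to du$ a.e., where $u\in\Y\cap W^{2,2}_\loc(\Si\setminus E)$ satisfies {\rm(ii)}.}

\begin{proof}
By \ref{A2} and \ref{A4}, Proposition \ref{energy} applies to $u_j$ with $f=f_j[u_j]$ and $\Lambda$ independent of $j$. This gives \eqref{I}, and in particular $w_j$ is bounded in $L^1(\Sigma)$.

Let $K\subset\Si\setminus E$ be compact; constants may now depend on $\rho$ and $X$. Proposition \ref{second} and \ref{A2} give $\int_K\Q[u_j]\,dV\le C_K$. From $dw=w^3D^2u(Du,\cdot)$ we have
\begin{equation}\label{dw}
2|D\ln w|\le w+\Q[u],\qquad4|Dw^{-1/2}|^2\le\Q[u].
\end{equation}
Hence $\ln w_j$ is bounded in $W^{1,1}_\loc(\Si\setminus E)$, and Lemma \ref{boxing} yields
\begin{equation}\label{choquet}
\int_0^\infty\cont\big(K\cap\{\ln w_j>s\}\big)\,ds\le C_K .
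\end{equation}
Together with \eqref{I}, this gives
\[
\int_Kw_j\ln w_j\,dV=\int_0^\infty\!\!\int_{K\cap\{\ln w_j>s\}}w_j\,dV\,ds\le C_K .
\]

The Christoffel symbols of $\sigma_{u_j}$ are bounded continuous functions of $(x,u_j,du_j)$, so $u_j$ is bounded in $W^{2,2}_\loc(\Si\setminus E)$. By Lemma \ref{height} and Rellich's theorem, a subsequence converges to some $u\in\overline\Sp$ uniformly and weakly in $W^{2,2}_\loc(\Si\setminus E)$, with $du_j\to du$ a.e. Fatou's lemma gives $w_u\in L^1(\Sigma)$ and $w_u\ln w_u\in L^1(K)$.

The Hessians of $u_j$ in the metrics $\sigma_{u_j}$ converge to $D^2u$ weakly in $L^2(K)$. Moreover, $\Q[u_j]$ is a nonnegative quadratic form in this Hessian, whose coefficients converge a.e.\ to finite limits. By Egorov's theorem, $K$ is exhausted up to a null set by sets on which the coefficients converge uniformly. Weak lower semicontinuity on these sets gives $\int_K\Q[u]\,dV\le C_K$. Finally, $w_u^{-2}=1-|Du|^2\in W^{1,2}_\loc(\Si\setminus E)$. Applying the chain rule to $w_u^{-2}+\delta$ and letting $\delta\downarrow0$ shows that \eqref{dw} holds for the weak derivatives of $\ln w_u$ and $w_u^{-1/2}$. This proves (ii).
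\end{proof}

\subsection*{Step 3: Passing to the limit in the equation}
\emph{Property \eqref{II} holds, and $u$ is a weak solution.}

\begin{proof}
Let $K\subset\Si$ be compact and $\epsilon>0$. Since $\mathscr H^1(E)=0$, there is an open set $U\supseteq E$ with $\cont(U)<\epsilon$. The integrand in \eqref{choquet} is nonincreasing in $s$, so that estimate on $K\setminus U$ gives
\[
\cont\big(K\cap\{w_j>k\}\big)\le\epsilon+\frac{C_{K\setminus U}}{\ln k}\qquad\text{for }k>1.
\]
This proves \eqref{II}. By \eqref{I}, $\sup_j\int_{K\cap\{w_j>k\}}w_j\,dV\to0$ as $k\to\infty$; that is, $\{w_j\}$ is uniformly integrable on $K$.

Each $u_j$ satisfies \eqref{weak} with $X_j$ and $f_j[u_j]\,dV_{\sigma_{u_j}}$ in place of $X$ and $\rho(u)$. The integrands on the left converge a.e. They vanish outside the support of $\eta$ and are bounded by $C_\eta w_j$, because $\diver_MT=O(w^2)$. So the left-hand sides converge by Vitali's theorem. The right-hand sides converge by \ref{A3}.
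\end{proof}

\subsection*{Step 4: No light segments}
\emph{The function $u$ satisfies {\rm(i)}.}

\begin{proof}
Suppose the graph contains a nonconstant causal curve $(t,c(t))$, so that $u(c(t))=t$ and $|c'|_{\sigma_u}\le1$. The boundary of the graph is spacelike, so $c$ is not contained in $\partial\Sigma$. Choose an interval $[t_0,t_0+\ell]$, $\ell>0$, whose image $K$ under $c$ lies in $\Si$. The set of $t$ in this interval with $w_j(c(t))>k$ is $u(K\cap\{w_j>k\})$. By \eqref{II}, for some $k$ it has measure at most $\ell/2$ for all $j$. Since $|c'|_{\sigma_{u_j}}\le1+o(1)$ uniformly,
\[
\ell=\lim_{j\to\infty}\int_{t_0}^{t_0+\ell}du_j(c')\,dt\le\frac\ell2+\frac\ell2\sqrt{1-k^{-2}}<\ell,
\]
a contradiction.
\end{proof}

\subsection*{Step 5: Higher regularity}
\emph{The function $u$ satisfies {\rm(iii)}.}

\begin{proof}
Let $B_{2r}=\{|x|\le2r\}$ be a closed coordinate disc in $\Sigma'$. By \ref{A2}, \ref{A4} and \eqref{rule}, the $u_j$ satisfy \eqref{SC} on $B_{2r}$ with a common $\Lambda$. By \eqref{II}, there is $k$ such that the image of $B_{2r}\cap\{w_j>k\}$ under $x\mapsto|x|$ has measure less than $r$ for all $j$. Hence there are radii $r_j\in(r,2r)$ with $w_j\le k$ on $\partial B_{r_j}$. Proposition \ref{gradient} on $B_{r_j}$ gives
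\[
w_j\le C_\Lambda k\qquad\text{on }B_r .
\]
Thus \eqref{operator} is uniformly elliptic on $B_r$ with bounded left-hand side, and \ref{F1} bounds $u_j$ in $C^{1,\beta}$ on smaller discs. The functions $f_j[u_j]$ and $X_j(u_j,\cdot)$ are bounded in $C^1(B_r)$. So the Schauder estimates give local bounds in $C^{2,\beta}$ and, applied once more, in $C^{2,\gamma}$ for every $\gamma<1$. These bounds and the tilt bound pass to $u$, which is therefore a spacelike $C^{2,\gamma}_\loc$ solution in $\Sigma'$. If the data are smooth there, Schauder theory gives $u\in C^\infty(\Sigma')$.
\end{proof}

This completes the proof of Theorem \ref{main}.

\end{document}
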